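\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Descent bases and reflection symmetry]{Descent bases for semigroup algebras with reflection symmetry}
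\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braun and Olsen found a descent basis for the coinvariant algebra of $\Z_r\wr S_n$ acting on the semigroup algebra of the unit cube.
We construct such a basis for every lattice polytope, or pointed rational cone, and every finite group of monomial automorphisms generated by reflections.
The algebra need not be free over its invariants.
The basis consists of the standard monomials of a Gr\"obner basis, and it leads to a decomposition of the coinvariant algebra into descent representations.
Among all finite monomial groups, we determine those for which the basis can be indexed by the group, and we classify those with polynomial invariants.
This gives an algebraic interpretation of colored Euler-Mahonian identities for all Weyl groups.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a lattice of rank $d\geq 1$, $V=M\otimes\R$, and $C\subset V$ is a pointed rational polyhedral cone of dimension $d$.
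We write $[n]=\{1,\dots,n\}$.

\subsection{Semigroup algebras and their symmetries}
Put $\Sigma=C\cap M$ and let
\[
R=\C[\Sigma]=\C[x^u : u\in\Sigma].
\]
When $C$ is the cone over a lattice polytope, $R$ is the semigroup algebra of that polytope.
A \emph{monomial automorphism} of $R$ is a map
\[
g(x^u)=\tau_g(u)\,x^{w_gu},\qquad \tau_g\in\Hom(M,\C^*),\quad w_g\in \mathrm{GL}(M),\quad w_gC=C .
\]
Let $G$ be a finite group of such maps.
Its \emph{linear part} is $W=\{w_g:g\in G\}$ and its \emph{diagonal part} is $A=\{g\in G: w_g=1\}$.
We grade $R$ by a $W$-invariant linear form $\deg$ that is integral on $M$ and positive on $C\setminus\{0\}$.
Let $\J\subset R$ be the ideal generated by the $G$-invariants with zero constant term.
The quotient $R/\J$ is the \emph{coinvariant algebra} of $G$.

\begin{definition}
The group $G$ is \emph{of reflection type} if $W$ is generated by reflections of $V$ and, after the monomials are rescaled by some element of $\Hom(M,\C^*)$, we have $G=A\rtimes W$ with $W$ acting by $x^u\mapsto x^{wu}$.
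\end{definition}

This class contains every finite monomial group generated by reflections of $\Spec R$ (Proposition~\ref{prop:type}).

\subsection{Descent bases and Euler-Mahonian identities}
The semigroup algebra $R_n$ of the cube $[0,1]^n$ is generated by the monomials $z_S=t\prod_{i\in S}x_i$ for $S\subseteq[n]$.
The group $\Z_r\wr S_n$ acts by permuting the $x_i$ and multiplying them by $r$th roots of unity.
For $\sigma\in S_n$, put $\sigma[j]=\{\sigma(1),\dots,\sigma(j)\}$ and $\Des(\sigma)=\{j:\sigma(j)>\sigma(j+1)\}$.

\begin{theorem}[Braun--Olsen, \cite{BO}]\label{thm:BO}
The quotient of $R_n$ by $z_\varnothing$ and the elements $\sum_{|S|=j}z_S^r$, $j\in[n]$, has the basis
\[
b^r_{(\sigma,X)}=\prod_{j\in\Des(\sigma)}z_{\sigma[j]}\prod_{j\in X}z_{\sigma[j]},
\]
where $\sigma\in S_n$ and $X$ is a multiset on $[n]$ with all multiplicities less than $r$.
These elements are the standard monomials of a Gr\"obner basis.
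\end{theorem}

The pairs $(\sigma,X)$ correspond to colored permutations, and the bidegree of $b^r_{(\sigma,X)}$ records the negative descent number and negative major index.
In this way Theorem~\ref{thm:BO} accounts for the Euler-Mahonian identities of Carlitz \cite{Carlitz} and Bagno \cite{Bagno}.

For polynomial rings, descent bases are due to Garsia and Stanton \cite{GS} for $S_n$, to Adin, Brenti and Roichman \cite{ABR} for the hyperoctahedral group, and to Bagno and Biagioli \cite{BB} for $G(r,p,n)$.
Kroes \cite{Kroes} treated generalized coinvariant algebras of $\Z_r\wr S_n$ in the Stanley--Reisner ring of the Boolean lattice.
For $r=1$, the quotient in Theorem~\ref{thm:BO} was also found in \cite{ORS,AS}, and Szendr\H{o}i \cite{Sz} calls it the projective coinvariant algebra.
Oeding, Raicu and Sam \cite{ORS} gave a descent basis for Artinian reductions of Segre products; see also \cite{RSW}.
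Graded characters are computed in \cite{RSW,LR,Sz}.

For a general Weyl group, Steinberg \cite{Steinberg} gave a descent basis of the group algebra of the weight lattice over its invariants; see also \cite{GS}.
For a general cone, the invariant ring is known.
Extending a theorem of Lorenz \cite[Theorem 6.1.1]{Lorenz}, Crowley, Gong and Simpson \cite{CGS} proved that the invariants of a lattice reflection group on $R$ form the semigroup algebra of a fundamental domain.
We know of no earlier description of the coinvariant algebra for a general cone.

\subsection{Our Contributions}
We first extend Theorem~\ref{thm:BO} to all cones and all groups of reflection type.

\begin{theorem}[see Theorems~\ref{thm:main} and~\ref{thm:gb}]
Let $G$ be of reflection type.
There are an explicit monoid $B$ and explicit sets $\Sigma_w\subseteq\Sigma$, depending only on the descent set of $w\in W$, such that
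\[
R\cong\bigoplus_{w\in W}\C[\Sigma_w]\qquad\text{as graded modules over }R^G\cong\C[B].
\]
The monomials $x^{w\lambda}$, where $w\in W$ and $\lambda$ is a minimal generator of $\Sigma_w$ over $B$, form a basis of $R/\J$.
They are the standard monomials of a Gr\"obner basis.
\end{theorem}

In the earlier basis theorems the ring is free over a subring of parameters or invariants.
Here it usually is not, and the basis may have more than $|G|$ elements.
Our second result says when it has exactly $|G|$, with no hypothesis on the finite monomial group.

\begin{theorem}[see Theorem~\ref{thm:cst} and Proposition~\ref{prop:class}]
We have $\dim R/\J=|G|$ if and only if $G$ is of reflection type and two explicit lattice conditions hold.
The pairs $(R,G)$ with $R^G$ a polynomial ring are exactly those built from a root system, a list of dominant coweights, and a lattice as in Proposition~\ref{prop:class}.
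\end{theorem}

We also determine the graded $G$-module $R/\J$ (Theorem~\ref{thm:rep}).
This carries the descent representations of \cite{ABR} over to semigroup algebras, a direction suggested at the end of \cite{BO}.
Theorem~\ref{thm:hibi} extends the basis to all Hibi rings, and so contains the basis of \cite{ORS}.
Example~\ref{ex:fail} shows that the basis theorem fails if one assumes only that $W$ is a reflection group.

The proof combines two known constructions: Steinberg's monomials, and the products of fundamental orbit sums used in \cite{Lorenz,CGS}.
The triangularity argument follows the straightening laws of \cite{GS,Allen,ABR}.
The main point is that, once fractional weights are allowed, the resulting products form a basis that is compatible with every $W$-stable cone at once.
No dimension count and no $S$-polynomial computation is needed.

\section{Monomial groups and descent sets}\label{sec:groups}

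Call $g\in G\setminus\{1\}$ a \emph{reflection of $\Spec R$} if it fixes a prime divisor pointwise.

\begin{proposition}\label{prop:type}
If $G$ is generated by reflections of $\Spec R$, then $G$ is of reflection type.
\end{proposition}

\begin{proof}
A point $p$ of the dense torus $\T=\Hom(M,\C^*)$ is fixed by $g$ if and only if
\begin{equation}\label{eq:fix}
\tau_g(u)=p(u-w_gu)\quad\text{for all }u\in M .
\end{equation}
Let $g\neq1$ fix a prime divisor $Z$ pointwise.
If $Z$ misses $\T$, then $Z=\Spec\C[F\cap M]$ for a facet $F$ of $C$, and $w_g$ fixes $F$ pointwise.
Since $w_g$ has finite order and preserves $C$, it is the identity.
If $Z$ meets $\T$, then by \eqref{eq:fix} the fixed set of $g$ in $\T$ has dimension $d-\operatorname{rank}(1-w_g)$, so $w_g$ is a reflection.

Thus $W$ is generated by those reflections that have a lift to $G$ with a fixed point in $\T$.
This set is closed under conjugation, so it contains all reflections of $W$ \cite[\S1.14]{Hum}.
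For each simple reflection $s_i$, choose a lift $g_i$ fixing some $p_i\in\T$, and let $\beta_i$ generate $M\cap\ker(1+s_i)$.
The $\beta_i$ are linearly independent, so some $p\in\T$ has $p(\beta_i)=p_i(\beta_i)$ for all $i$.
As $u-s_iu\in\Z\beta_i$ for $u\in M$, every $g_i$ fixes $p$.
The stabilizer of $p$ therefore maps onto $W$.
By \eqref{eq:fix} it meets $A$ trivially and permutes the rescaled monomials $x^u/p(u)$.
\end{proof}

Until the end of Section~\ref{sec:proof}, $G=A\rtimes W$ is of reflection type.
The lattice
\[
L=\{u\in M:\tau_a(u)=1\text{ for all }a\in A\}
\]
is $W$-stable and has index $|A|$ in $M$, and $R^G=\C[C\cap L]^W$.

Write each reflection $s\in W$ as $su=u-\alpha^\vee(u)\alpha$, normalized by $\alpha^\vee(L)=\Z$.
Then $\alpha\in L$, and the vectors $\pm\alpha$ form a crystallographic root system $\Phi$ with Weyl group $W$.
Fix simple roots $\alpha_1,\dots,\alpha_k$ and put $\ell_i=\alpha_i^\vee$.
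The fundamental weights $\omega_i\in\R\Phi$ satisfy $\ell_j(\omega_i)=\delta_{ij}$.
Let $D=\{u\in V:\ell_i(u)\geq0\text{ for all }i\}$; the sets $wD$ are the \emph{chambers}.
Since $C$ has a $W$-fixed interior point, each $\ell_i$ defines a facet of $C\cap D$.
For $I\subseteq[k]$, let $W_I$ be generated by the simple reflections $s_i$ with $i\in I$.

\begin{definition}
The \emph{descent set} of $w\in W$ is $\Des(w)=\{i\in[k]: w\alpha_i\text{ is a negative root}\}$.
We put
\[
D_w=\{\lambda\in D:\ell_i(\lambda)>0\text{ for all }i\in\Des(w)\}.
\]
\end{definition}

We use three standard facts \cite[\S\S1.10, 1.12]{Hum}.
\begin{itemize}
\item[(W1)] The orbit of $u\in V$ meets $D$ in exactly one point $u^+$. The stabilizer $W_\lambda$ of $\lambda\in D$ is $W_I$, where $I=\{i:\ell_i(\lambda)=0\}$.
\item[(W2)] If $\lambda\in D$, $I\subseteq [k]$ and $y\in W_I$, then $\lambda-y\lambda$ is a nonnegative combination of the $\alpha_i$ with $i\in I$.
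\item[(W3)] Each coset $wW_I$ has exactly one element with no descent in $I$, namely its shortest element.
\end{itemize}
From (W1) and (W3) we get the familiar half-open decomposition
\begin{equation}\label{eq:decomp}
V=\bigsqcup_{w\in W}wD_w .
\end{equation}

Let $h$ be a linear form on $V$ with $h(\alpha_i)=1$ for all $i$, and put $H(u)=h(u^+)$.
By (W2), $h(u)\leq H(u)$, with equality only if $u\in D$.
We write $v\prec u$ if $(H(v),h(v))$ is lexicographically smaller than $(H(u),h(u))$.

\section{Quotient algebras of $R$ and descent bases}\label{sec:examples}

Put
\[
B=C\cap D\cap L,\qquad B_+=B\setminus\{0\},\qquad \Sigma_w=\Sigma\cap D_w .
\]
Then $\Sigma_w+B\subseteq\Sigma_w$, so the span $\C[\Sigma_w]$ of the corresponding monomials is a $\C[B]$-module.

\begin{definition}
A \emph{descent monomial} is a monomial $x^{w\lambda}$ with $w\in W$ and $\lambda\in\Sigma_w\setminus(\Sigma_w+B_+)$.
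\end{definition}

We say that $(R,G)$ is \emph{unimodular} if both $\Sigma\cap D$ and $B$ are free monoids.
In that case let $\gamma_j$ and $r_j\gamma_j$ be their generators, indexed so that for $i\in[k]$ the only generator with $\ell_i\neq0$ is $\gamma_i$.
The descent monomials are then the $x^{w\lambda}$ with $\lambda=\sum_jc_j\gamma_j$ and
\begin{equation}\label{eq:box}
1\leq c_j\leq r_j\ \text{ for }j\in\Des(w),\qquad 0\leq c_j\leq r_j-1\ \text{ otherwise.}
\end{equation}

\begin{example}\label{ex:cube}
For the cube, $M=\Z\times\Z^n$ and $C=\{(m,a):0\leq a_i\leq m\}$.
If $G=\Z_r\wr S_n$, then $L=\Z\times r\Z^n$ and $\ell_j=(a_j-a_{j+1})/r$.
This is unimodular, with $\gamma_j=(1,e_1+\dots+e_j)$ for $0\leq j\leq n$, $r_0=1$, and $r_j=r$ for $j\geq1$.
Since $x^{\sigma\gamma_j}=z_{\sigma[j]}$, the monomials \eqref{eq:box} are exactly the $b^r_{(\sigma,X)}$.
For $G(r,p,n)$ the only change is $r_n=r/p$.
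If we drop the first coordinate and take $C=\R^n_{\geq0}$, we get the Garsia--Stanton basis and colored bases of the kind in \cite{ABR,BB}.
\end{example}

\begin{example}\label{ex:dilate}
Let $S_n$ act on the dilated cube $[0,b]^n$.
This amounts to restricting the previous lattice to $b\mid m$, so $B$ consists of the $\sum c_j\gamma_j$ with $b\mid\sum c_j$.
Let $e(\sigma)$ be the least nonnegative residue of $-\des(\sigma)$ modulo $b$, where $\des(\sigma)=|\Des(\sigma)|$.
The minimal generators of $\Sigma_\sigma$ are obtained by adding any $e(\sigma)$ of the $\gamma_j$, with repetition, to $\sum_{j\in\Des(\sigma)}\gamma_j$.
With $\maj(\sigma)=\sum_{j\in\Des(\sigma)}j$, Theorem~\ref{thm:main} below gives the bigraded Hilbert series of $R/\J$ as
\[
\sum_{\sigma\in S_n}t^{\lceil\des(\sigma)/b\rceil}q^{\maj(\sigma)}\genfrac{[}{]}{0pt}{}{n+e(\sigma)}{n}_q .
\]
For $n,b\geq2$ the dimension exceeds $n!$, although the group is generated by reflections.
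\end{example}

\section{Descent bases via straightening and Gr\"obner bases}\label{sec:proof}

This section is devoted to the following theorem and its Gr\"obner version.

\begin{theorem}\label{thm:main}
Let $G$ be of reflection type.
\begin{enumerate}
\item There is a graded algebra isomorphism $R^G\cong\C[B]$ under which $R\cong\bigoplus_{w\in W}\C[\Sigma_w]$ as graded modules.
\item The descent monomials form a basis of $R/\J$.
\end{enumerate}
\end{theorem}

The algebra isomorphism in (1) is the theorem of \cite{CGS} for the lattice $L$; the argument below reproves it.
We start with a lemma on sums of vectors.
The vectors $\lambda$ and $\nu_j$ in it are not required to lie in $C$ or in $M$.

\begin{lemma}\label{lem:straight}
Let $w\in W$, $\lambda\in D_w$, $\nu_1,\dots,\nu_p\in D$ and $v_j\in W\nu_j$.
Put
\[
u=w\lambda+\sum_j w\nu_j,\qquad v=w\lambda+\sum_jv_j .
\]
\begin{enumerate}
\item[(a)] If $u\in C$, then $v\in C$.
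\item[(b)] We have $H(v)\leq H(u)$. Equality holds if and only if some $y\in wW_\lambda$ satisfies $v_j=y\nu_j$ for all $j$, and then $v=yu^+$.
\item[(c)] If $v_j\neq w\nu_j$ for some $j$, then $v\prec u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $u^+=\lambda+\sum_j\nu_j$.

(a) Let $\xi$ be a linear form with $\xi\leq0$ on $C$.
Let $\xi^+$ be the $W$-conjugate of $\xi$ that is nonnegative on the simple roots.
By (W2), $\xi(y\mu)\leq\xi^+(\mu)$ for all $\mu\in D$ and $y\in W$.
Adding these inequalities gives $\xi(v)\leq\xi^+(u^+)$.
The right side is at most $0$, because $C$ is $W$-stable.
As $\xi$ was arbitrary, $v\in C$.

(b) Choose $y$ with $y^{-1}v\in D$. Then
\[
H(v)=h(y^{-1}w\lambda)+\sum_jh(y^{-1}v_j)\leq h(\lambda)+\sum_jh(\nu_j)=H(u).
\]
Equality forces $y^{-1}w\lambda=\lambda$ and $y^{-1}v_j=\nu_j$ for all $j$.
Conversely, these equations give $v=yu^+$.

(c) By (b) we may assume $v_j=wy'\nu_j$ for all $j$, with $y'\in W_\lambda=W_I$.
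Since $\lambda\in D_w$, the roots $w\alpha_i$ with $i\in I$ are positive.
By (W2), $w\nu_j-v_j$ is a nonnegative combination of them.
Hence $h(v_j)\leq h(w\nu_j)$, with equality only if $v_j=w\nu_j$.
So $H(v)=H(u)$ and $h(v)<h(u)$.
\end{proof}

We now work in the group algebra of the additive group $V$, which contains $R$ and the orbit sums
\[
O_i=\sum_{v\in W\omega_i}x^v,\qquad i\in[k].
\]
Given $u\in\Sigma$, use \eqref{eq:decomp} to write $u=w\lambda$ with $\lambda\in\Sigma_w$.
Let $n_i\geq0$ be the largest integer with $\lambda-n_i\omega_i\in D_w$.
Then $\lambda^\circ=\lambda-\sum_in_i\omega_i$ lies in $D_w$, and we define
\[
F_u=x^{w\lambda^\circ}\prod_{i=1}^kO_i^{\,n_i}.
\]
The individual factors need not belong to $R$.

\begin{proposition}\label{prop:F}\leavevmode
\begin{enumerate}
\item[(a)] For $u\in\Sigma$ we have $F_u=x^u+\sum_vc_vx^v$, where $c_v\in\Z$ and the sum is over $v\in\Sigma\cap(u+L)$ with $\deg v=\deg u$ and $v\prec u$.
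\item[(b)] For $\nu\in B$ and $\lambda\in\Sigma_w$, the element $F_\nu$ is $G$-invariant and $F_{w\lambda}F_\nu=F_{w(\lambda+\nu)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Expand the product and apply Lemma~\ref{lem:straight} to $\lambda^\circ$ and the list with $n_i$ copies of each $\omega_i$.
One term is $x^u$, and every other exponent $v$ lies in $C$ and satisfies $v\prec u$.
Since $W\omega_i\subseteq\omega_i+\Z\Phi$, we have $v\in u+\Z\Phi$.
Finally, $\Z\Phi\subseteq L$ and $\deg$ vanishes on $\Phi$.

(b) The numbers $\ell_i(\nu)$ are nonnegative integers, and $\nu^\circ=\nu-\sum_i\ell_i(\nu)\omega_i$ is fixed by $W$.
So $F_\nu=x^{\nu^\circ}\prod_iO_i^{\ell_i(\nu)}$ is $W$-invariant.
It is $A$-invariant by (a).
Replacing $\lambda$ by $\lambda+\nu\in\Sigma_w$ increases $n_i$ by $\ell_i(\nu)$ and adds $\nu^\circ$ to $\lambda^\circ$.
Since $w\nu^\circ=\nu^\circ$, the product formula follows.
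\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each degree of $R$ contains finitely many monomials.
By Proposition~\ref{prop:F}(a), we therefore still have a basis of $R$ if we replace $x^u$ by $F_u$ for all $u$ in an arbitrary subset of $\Sigma$.
In particular the $F_u$ form a basis.

By Proposition~\ref{prop:F}(b) with $w=1$, the map $x^\nu\mapsto F_\nu$ is an injective graded homomorphism $\C[B]\to R^G$.
Let $f\in R^G$ be homogeneous and nonzero, and let $u$ be a $\prec$-maximal exponent of $f$.
The exponents of $f$ form a $W$-stable subset of $C\cap L$, so $u=u^+\in B$.
Subtracting a multiple of $F_u$ removes $x^u$ and changes only lower terms.
By induction $f$ lies in the image, so $R^G\cong\C[B]$.
By \eqref{eq:decomp}, sending $x^\lambda\in\C[\Sigma_w]$ to $F_{w\lambda}$ defines a linear isomorphism $\bigoplus_w\C[\Sigma_w]\to R$.
It is a module map by Proposition~\ref{prop:F}(b). This proves (1).

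The ideal $\J$ is spanned by the products $F_{w\lambda}F_\nu=F_{w(\lambda+\nu)}$ with $\lambda\in\Sigma_w$ and $\nu\in B_+$.
These are exactly the $F_u$ for which $x^u$ is not a descent monomial.
By the first paragraph, they form a basis of $R$ together with the descent monomials. This proves (2).
\end{proof}

All transition matrices above are unitriangular over $\Z$.
So Theorem~\ref{thm:main} holds over any commutative ring $K$, with $R^G$ read as $K[C\cap L]^W$.
In Example~\ref{ex:cube} we have $F_{\gamma_0}=z_\varnothing$ and $F_{r\gamma_j}=\sum_{|S|=j}z_S^r$.
Hence $\J$ is the ideal of Theorem~\ref{thm:BO}, and we recover its basis.

Next let $U\subset\Sigma\setminus\{0\}$ be a finite $W$-stable set such that $U\cap D$ generates $\Sigma\cap D$.
Let $\pi:\C[z_v:v\in U]\to R$ send $z_v$ to $x^v$.
Give $z_v$ the weight $(\deg v,H(v),h(v))$.
Order monomials lexicographically by total weight, and break ties with any term order.
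This is a term order.
For $u\in\Sigma$, let $\z(u)$ be the least monomial with image $x^u$.

\begin{theorem}\label{thm:gb}
The standard monomials of $\pi^{-1}(\J)$ are the $\z(u)$ for which $x^u$ is a descent monomial.
A Gr\"obner basis can be chosen from the binomials in $\ker\pi$ and the polynomials $\z(u)+\sum_vc_v\z(v)$, where $x^u$ is not a descent monomial and the $c_v$ are as in Proposition~\ref{prop:F}(a).
\end{theorem}

\begin{proof}
A monomial $z_{v_1}\cdots z_{v_p}$ with image $x^u$ has weight $(\deg u,\sum_jH(v_j),h(u))$.
By Lemma~\ref{lem:straight}(b) with $\lambda=0$, we have $\sum_jH(v_j)\geq H(u)$, with equality exactly when the $v_j$ lie in a common chamber.
Equality is attained, because $u^+$ is a sum of elements of $U\cap D$.
So $\z(u)$ has weight $(\deg u,H(u),h(u))$, and the listed lift of $F_u$ has leading monomial $\z(u)$.
Any monomial not of the form $\z(u)$ leads a binomial in $\ker\pi$.
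The remaining monomials are linearly independent modulo $\pi^{-1}(\J)$ by Theorem~\ref{thm:main}, so none of them is a leading monomial.
\end{proof}

For the cube, the initial ideal in \cite{BO} has generators of degree at most $r+2$.
A bound independent of the rank holds in every type.

\begin{proposition}
Let $(R,G)$ be unimodular, let $U=\bigcup_jW\gamma_j$, and let $r=\max_jr_j$.
The initial ideal of $\pi^{-1}(\J)$ is generated by monomials in at most $r+3$ variables, counted with multiplicity.
The bound is $r+2$ if the Dynkin diagram has no branch node.
\end{proposition}

\begin{proof}
If no mirror strictly separates two of $v_1,\dots,v_p$, then any chamber containing their sum contains each of them.
So a monomial whose indices lie in no common chamber has a quadratic divisor with the same property, and that divisor is nonstandard.

The other monomials are the $\z(w\lambda)=\prod_jz_{w\gamma_j}^{c_j}$ with $\lambda=\sum c_j\gamma_j\in\Sigma_w$.
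Suppose such a monomial is nonstandard, so that \eqref{eq:box} fails at some $j$.
If $c_j>r_j$, then $z_{w\gamma_j}^{r_j+1}$ is a nonstandard divisor.
Otherwise $c_j=r_j$ and $j\notin\Des(w)$.
If $j\notin[k]$, then $z_{w\gamma_j}^{r_j}$ is a nonstandard divisor.

So let $j\in[k]$.
In the Dynkin diagram, let $E$ be the component of $\{j\}\cup\{i:c_i=0\}$ containing $j$.
Let $E'$ be the set of nodes outside $E$ that are adjacent to $E$, and let $E''=[k]\setminus(E\cup E')$.
Put $\mu=r_j\gamma_j+\sum_{i\in E'}\gamma_i$.
Choose $y\in W_{E''}$ so that $wy$ has no descent in $E''$.
The element $y$ fixes $\mu$ and every $\alpha_i$ with $i\in E$, and $w$ has no descent in $E$.
Hence $\Des(wy)\subseteq E'$ and $\mu-r_j\gamma_j\in\Sigma_{wy}$.
Thus $\z(w\mu)=\z(wy\mu)$ is a nonstandard divisor of $\z(w\lambda)$ with $r_j+|E'|$ factors.
Finally $|E'|\leq3$, and $|E'|\leq2$ if there is no branch node.
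\end{proof}

\section{Bases indexed by the group}

For $G$ of reflection type, extend $\ell_1,\dots,\ell_k$ to the list $\ell_1,\dots,\ell_N$ of all inner facet normals of $C\cap D$, normalized by $\ell_j(L)=\Z$.
Consider the following conditions.
\begin{itemize}
\item[(F1)] For each $i\in[k]$ there is $\eta_i\in L$ with $\ell_j(\eta_i)=\delta_{ij}$ for all $j\in[N]$.
\item[(F2)] For each $u\in M$ there is $\nu\in L$ with $\ell_j(\nu)=\lfloor\ell_j(u)\rfloor$ for all $j\in[N]$.
\end{itemize}
Condition (F2) says that each class $c\in M/L$ contains a point $\lambda_c$ with $0\leq\ell_j(\lambda_c)<1$ for all $j$.

\begin{theorem}\label{thm:cst}
For any finite group $G$ of monomial automorphisms of $R$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\dim R/\J=|G|$.
\item[(b)] $R$ is a free $R^G$-module.
\item[(c)] $G$ is of reflection type, and {\rm(F1)} and {\rm(F2)} hold.
\end{enumerate}
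In this case the descent monomials are the $x^{w\lambda(w,c)}$ for $(w,c)\in W\times M/L$, where
\begin{equation}\label{eq:lambda}
\lambda(w,c)=\lambda_c+\sum_{i\in\Des(w),\ \ell_i(\lambda_c)=0}\eta_i .
\end{equation}
Moreover, $R^G$ is a polynomial ring if and only if $G$ is of reflection type and $B$ is a free monoid.
\end{theorem}

We use two published results.
The ring $R$ is Cohen--Macaulay \cite{Hochster}.
Also, if the components of the spectrum of a Cohen--Macaulay local ring are split into two nonempty families, then a member of one family meets a member of the other in codimension one (Hartshorne's theorem, \cite[Theorem 18.12]{Eis}).
Deducing generation by reflections from this is a known device; see Dufresne \cite{Duf}.

\begin{proof}
The $R^G$-module $R$ has rank $|G|$ by Galois theory.
Its minimal number of generators is $\dim R/\J$ by the graded Nakayama lemma.
So (a) and (b) are equivalent.

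Assume (b).
Then $R\otimes_{R^G}R$ is finite and free over $R$, hence Cohen--Macaulay.
The components of its spectrum are the graphs of the elements of $G$.
They all pass through $(o,o)$, where $o$ is the vertex of $\Spec R$.
The graphs of $g$ and $g'$ meet in a copy of the fixed locus of $g^{-1}g'$.
Let $G'$ be the subgroup generated by the reflections of $\Spec R$ in $G$.
If $G'\neq G$, the graphs indexed by $G'$ meet all the others in codimension at least two, contrary to Hartshorne's theorem.
So $G'=G$, and $G$ is of reflection type by Proposition~\ref{prop:type}.

It remains to show that, for $G$ of reflection type, (a) is equivalent to (F1) and (F2).
There are $|G|$ sets $\Sigma_w\cap c$ with $w\in W$ and $c\in M/L$.
Each is nonempty and stable under adding $B$.
By Theorem~\ref{thm:main}, (a) holds if and only if each has the form $\lambda+B$.

Let $a_j(w,c)$ be the element of the coset $\ell_j(c)\in\R/\Z$ that lies in $(0,1]$ if $j\in\Des(w)$, and in $[0,1)$ otherwise.
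Then
\[
\Sigma_w\cap c=\{\lambda\in c:\ell_j(\lambda)\geq a_j(w,c)\text{ for all }j\in[N]\}.
\]
Each of these bounds is attained.
Indeed, take $\lambda\in c$ with $\ell_j(\lambda)=a_j(w,c)$, and add a large multiple of a point of $L$ in the relative interior of the $j$th facet.
So $\Sigma_w\cap c=\lambda+B$ if and only if $\lambda\in c$ and $\ell_j(\lambda)=a_j(w,c)$ for all $j$.
The existence of such a $\lambda$ for $w=s_i$ and $c=L$ is (F1).
Its existence for $w=1$ and all $c$ is (F2).
Given both, \eqref{eq:lambda} is such a point for every $(w,c)$.

Finally, if $R^G$ is a polynomial ring, the Cohen--Macaulay module $R$ is free over it, so $G$ is of reflection type.
For such $G$, the ring $R^G\cong\C[B]$ is polynomial if and only if $B$ has $d$ minimal generators, that is, $B$ is free.
\end{proof}

The polynomial case can be listed completely.
The list resembles Vinberg's description of flat reductive monoids \cite{Vinberg}.

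\begin{proposition}\label{prop:class}
Let $\Phi$ be a reduced crystallographic root system spanning a space $V_1$, with Weyl group $W$ and weight lattice $\Lambda$.
Let $\theta_1,\dots,\theta_l$ be linear forms on $V_1$ with nonnegative integer values on the simple roots, such that no irreducible component of $\Phi$ is killed by all of them.
In $V=\R^l\oplus V_1$ put
\[
C=\{(y,v):y_j\geq\theta_j(v^+)\text{ for all }j\},\qquad L=\{(y,v):v\in\Lambda,\ y_j-\theta_j(v)\in\Z\text{ for all }j\}.
\]
For every $W$-stable lattice $M\supseteq L$, the group $\Hom(M/L,\C^*)\rtimes W$ acts on $\C[C\cap M]$ with polynomial invariants.
Every pair $(R,G)$ with $R^G$ polynomial arises in this way.
\end{proposition}

\begin{proof}
By (W2), $\theta_j(v^+)=\max_w\theta_j(wv)$.
So $C$ is a $W$-stable rational polyhedral cone of full dimension.
If $\pm(y,v)\in C$, then $\theta_j(wv)=y_j$ for all $j$ and $w$.
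Averaging over $W$ gives $y=0$, and the condition on components then gives $v=0$.
So $C$ is pointed.
The lattice $L$ contains $\Phi$ and the coroots are integral on it, so it is $W$-stable.
The cone $C\cap D$ is cut out by the simple coroots and the forms $y_j-\theta_j$.
These form a basis of the dual lattice of $L$, so $B$ is free.

Conversely, let $R^G$ be polynomial.
By Theorem~\ref{thm:cst}, $G$ is of reflection type, $N=d$, and $\ell_1,\dots,\ell_d$ is a basis of the dual lattice of $L$.
Put $V_1=\R\Phi$, so that $V=V^W\oplus V_1$.
Write $\ell_{k+j}=y_j-\theta_j$, where $y_j$ vanishes on $V_1$ and $\theta_j$ vanishes on $V^W$.
The $y_j$ are coordinates on $V^W$, and $C$ and $L$ are given by the displayed formulas.
Also $\theta_j(\alpha_i)\in\Z$, since $\alpha_i\in L$.
Take $\lambda$ in the relative interior of the facet of $C\cap D$ defined by $\ell_{k+j}$.
It is interior to $D$, so it is a local, hence global, minimum of $\ell_{k+j}$ on $C$.
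Thus $0\leq\ell_{k+j}(s_i\lambda)=\ell_i(\lambda)\theta_j(\alpha_i)$, and $\theta_j(\alpha_i)\geq0$.
The condition on components holds because $C$ is pointed.
\end{proof}

\section{Combinatorial identities and descent representations}

The colored basis of the cube has a counterpart for every Weyl group.
Let $\Phi$ be a reduced crystallographic root system with Weyl group $W$ and weight lattice $\Lambda=\bigoplus_{i=1}^k\Z\omega_i$.
Let $\theta$ be a linear form that is nonnegative on the simple roots and for which the $\kappa_i=\theta(\omega_i)$ are positive integers.
Put
\[
M=\Z\oplus\Lambda,\qquad C=\{(m,v):\theta(v^+)\leq m\},\qquad G=\Hom(\Lambda/r\Lambda,\C^*)\rtimes W .
\]
For $v\in\Lambda$ with $v^+=\sum_iv_i\omega_i$, write $\mathbf q^{v}=\prod_iq_i^{v_i}$.

\begin{corollary}
Let $\gamma_i=(\kappa_i,\omega_i)$.
The algebra $R/\J$ has a basis of $r^k|W|$ monomials $\prod_{i\in\mathrm{NDes}(w,X)}x^{w\gamma_i}$.
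Here $w\in W$, $X$ is a multiset on $[k]$ with multiplicities less than $r$, and $\mathrm{NDes}(w,X)$ is the multiset sum of $\Des(w)$ and $X$.
Moreover,
\[
\sum_{m\geq0}t^m\sum_{v\in\Lambda,\ \theta(v^+)\leq m}\mathbf q^{v}
=\frac{\sum_{(w,X)}\prod_{i\in\mathrm{NDes}(w,X)}t^{\kappa_i}q_i}{(1-t)\prod_{i=1}^k(1-t^{r\kappa_i}q_i^r)} .
\]
\end{corollary}

\begin{proof}
Here $L=\Z\oplus r\Lambda$.
The monoid $\Sigma\cap D$ is free on $\gamma_0=(1,0)$ and the $\gamma_i$, and $B$ is free on $\gamma_0$ and the $r\gamma_i$.
So the basis is \eqref{eq:box}.
Each $\Sigma_w$ is the disjoint union of the translates of $B$ by its minimal generators, and the identity follows from \eqref{eq:decomp}.
\end{proof}

The identity by itself needs only the half-open decomposition, as in \cite{BeckBraun}.
The new information is that the numerator enumerates a basis of a coinvariant algebra.
For example, in type $G_2$ with $\theta$ the highest root of the dual system, $R/\J$ has Hilbert series
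\[
(1+5t^2+5t^3+t^5)\,\frac{(1-t^{2r})(1-t^{3r})}{(1-t^2)(1-t^3)} .
\]

We turn to the $G$-module structure, for any $G$ of reflection type.
For $J\subseteq I\subseteq[k]$, let $Y^I_J\subseteq\C[W_I]$ be the left ideal of elements fixed under right multiplication by $W_{I\setminus J}$.
The \emph{descent representations} of Solomon \cite{Solomon} are
\[
\psi^I_J=Y^I_J\Big/\sum_{J'\subsetneq J}Y^I_{J'} .
\]
The elements $\sum_{y\in W_{I\setminus\Des(w)}}wy$, for $w\in W_I$, are unitriangular with respect to length by (W3).
Those with $\Des(w)\subseteq J$ lie in $Y_J^I$ and are $[W_I:W_{I\setminus J}]$ in number, so they form a basis of $Y_J^I$.
Thus the $Y^I_J$ are spanned by subsets of a single basis.
Adding one set $J$ at a time, we obtain
\begin{equation}\label{eq:solomon}
\sum_{J\in\mathcal O}Y^I_J\cong\bigoplus_{J\in\mathcal O}\psi^I_J
\end{equation}
for every family $\mathcal O$ that is closed under taking subsets.

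For $\lambda\in\Sigma\cap D$, put
\[
I(\lambda)=\{i\in[k]:\ell_i(\lambda)\in\Z\},\qquad S(\lambda)=\{i\in I(\lambda):\ell_i(\lambda)>0\}.
\]
The group $W_{I(\lambda)}$ fixes the class $\lambda+L$.
So $\chi_\lambda(ay)=\tau_a(\lambda)$ is a character of $G(\lambda)=A\rtimes W_{I(\lambda)}$.
Let $\mathcal O(\lambda)$ consist of all subsets of the sets $S(\mu)$, where $\mu\in\Sigma\cap D$ and $\lambda-\mu\in B_+$.

\begin{theorem}\label{thm:rep}
As graded $G$-modules,
\[
R/\J\cong\bigoplus_{\lambda\in\Sigma\cap D}\ \bigoplus_{J\subseteq S(\lambda),\ J\notin\mathcal O(\lambda)}\Ind_{G(\lambda)}^G\big(\chi_\lambda\otimes\psi^{I(\lambda)}_J\big),
\]
where the summands indexed by $\lambda$ lie in degree $\deg\lambda$.
\end{theorem}

\begin{proof}
Fix a degree, and list the points of $\Sigma\cap D$ of that degree in weakly increasing order of $h$.
Let $X_\lambda$ be the span of the $x^u$ with $u^+=\lambda$, and let $R_{\leq\lambda}$ be the sum of the $X_\mu$ with $\mu$ listed no later than $\lambda$.
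By Lemma~\ref{lem:straight}(b), each exponent of $F_u$ lies in $Wu$ or has smaller $H$.
So $R_{\leq\lambda}$ is spanned by some of the $F_u$, as is $\J$.
The induced filtration of $R/\J$ has quotients $X_\lambda/Z_\lambda$, where $Z_\lambda$ is the projection of $\J\cap R_{\leq\lambda}$ to $X_\lambda$.
Hence $Z_\lambda$ is spanned by the projections of the products $F_{w\mu}F_\nu$ with $\mu\in\Sigma_w$, $\nu\in B_+$ and $\mu+\nu=\lambda$.

For such $\mu$ and $\nu$, let $\phi_\nu:X_\mu\to X_\lambda$ be multiplication by $F_\nu$ followed by projection.
This map is $G$-linear.
By Lemma~\ref{lem:straight}(b), we have $X_\mu F_\nu\subseteq \J\cap R_{\leq\lambda}$, and the terms of $F_{w\mu}$ outside $X_\mu$ contribute nothing to $X_\lambda$.
So $Z_\lambda$ is the sum of the images of the $\phi_\nu$.
The same lemma gives
\[
\phi_\nu(x^{y\mu})=\sum_{v\in yW_\mu\lambda}x^v .
\]
Each coefficient is $1$ because $W_\lambda$ fixes every $\omega_i$ with $\ell_i(\nu)>0$.

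Let $I=I(\lambda)=I(\mu)$, so that $W_\lambda\subseteq W_\mu\subseteq W_I$.
The module $X_\lambda$ is induced from the $G(\lambda)$-module spanned by the $x^{y\lambda}$ with $y\in W_I$.
Sending $x^{y\lambda}$ to the sum of the coset $yW_\lambda$ identifies the latter with $\chi_\lambda\otimes Y^I_{S(\lambda)}$.
The same applies to $\mu$, and $\phi_\nu$ is induced from the inclusion $Y^I_{S(\mu)}\subseteq Y^I_{S(\lambda)}$.
The theorem follows from \eqref{eq:solomon} and complete reducibility.
\end{proof}

For $S_n$ acting on the cube, the theorem gives one copy of $\psi_J^{[n-1]}$ in bidegree $(|J|,\sum_{j\in J}j)$ for each $J\subseteq[n-1]$.
This agrees with the character formula in \cite{RSW,Sz}.

\section{Concluding Remarks}

The proof of Theorem~\ref{thm:main} also applies to convex unions of chambers, which are the setting of Reiner's $P$-partitions for Coxeter groups \cite{Reiner}.
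Let $G$ be of reflection type, let $\Psi$ be a set of positive roots, and let $\Gamma=\{u:\alpha^\vee(u)\geq0\text{ for all }\alpha\in\Psi\}$.
For $u\in\Sigma\cap\Gamma$, define $F^\Gamma_u$ like $F_u$, but with each $O_i$ replaced by its subsum over $W\omega_i\cap\Gamma$.

\begin{theorem}\label{thm:hibi}
The quotient of $\C[\Sigma\cap\Gamma]$ by the $F^\Gamma_\nu$ with $\nu\in B_+$ has a basis consisting of the descent monomials $x^{w\lambda}$ with $wD\subseteq\Gamma$.
\end{theorem}

\begin{proof}
Let $u=w\lambda\in\Gamma$ with $\lambda\in D_w$, and let $\rho$ be interior to $D$.
For small $\varepsilon>0$, the point $u+\varepsilon\rho$ lies in $\Gamma$.
It is also interior to $wD$, because $w\alpha_i$ is positive whenever $\ell_i(\lambda)=0$.
As $\Gamma$ is bounded by mirrors, $wD\subseteq\Gamma$.
Hence $\Sigma\cap\Gamma$ is the disjoint union of the $w\Sigma_w$ with $wD\subseteq\Gamma$.
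It also follows that $F_u^\Gamma$ is a subsum of the expansion of $F_u$ that contains $x^u$ and has all its exponents in $\Gamma$.
So the $F^\Gamma_u$ are unitriangular with respect to the monomials of $\C[\Sigma\cap\Gamma]$.
The identity $F^\Gamma_{w\lambda}F^\Gamma_\nu=F^\Gamma_{w(\lambda+\nu)}$ follows by comparing exponents as in Proposition~\ref{prop:F}(b).
The ideal is therefore spanned by the $F^\Gamma_u$ for which $x^u$ is not a descent monomial, and the theorem follows.
\end{proof}

Apply this to the cube, with $\Psi$ given by the relations of a naturally labeled poset on $[n]$.
Then $\C[\Sigma\cap\Gamma]$ is the Hibi ring of the poset.
Its quotient by $z_\varnothing$ and the sums $\sum z_S^r$ over order ideals of each positive size has the basis $b^r_{(\sigma,X)}$, with $\sigma$ a linear extension.
A disjoint union of chains with $r=1$ gives the basis of \cite[\S5]{ORS}.

One might hope that Theorem~\ref{thm:main} holds whenever the linear part of $G$ is a reflection group. It does not.

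\begin{example}\label{ex:fail}
Let $R$ be the algebra of the segment $[-1,1]$, spanned by the $t^mx^j$ with $|j|\leq m$.
Let $G$ be generated by $t^mx^j\mapsto(-1)^mt^mx^{-j}$.
The invariants include $t(x-x^{-1})$, $t^2$ and $t^2(x+x^{-1})$.
The ideal they generate contains all of degree $2$, so $\dim R/\J=3$.
Our definition gives only two descent monomials, $1$ and $tx^{-1}$.
One could instead let $B$ be the set of dominant exponents of invariants, which removes the points $(m,0)$ with $m$ odd.
But then $t^2x^{-1}$ is a descent monomial, and it lies in $\J$.
\end{example}

We give no basis for groups that are not of reflection type.
By Theorem~\ref{thm:cst}, a monomial group of this kind always has $\dim R/\J>|G|$, so no basis indexed by the group exists.
Non-monomial groups are also outside the scope of our method.
That case includes the classical coinvariant algebras of the exceptional reflection groups.

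\end{document}
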